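\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\y}{\mathbf y}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Convergence of the modified Mullins--Sekerka flow]{Convergence to equilibrium from arbitrary data for the planar modified Mullins--Sekerka flow}
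\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that every flat flow solution of the modified Mullins--Sekerka flow on the two-dimensional flat torus converges, at an algebraic rate, to a single equilibrium of the Ohta--Kawasaki energy. The initial datum is any set of finite perimeter, and the volume and the strength of the nonlocal term are arbitrary. The proof needs no classification of the equilibria. It rests on a global Alexandrov-type inequality of \L ojasiewicz form, which remains valid where interfaces touch or layers collapse. At such configurations we replace analyticity of the energy by quasianalyticity.
\end{abstract}
\maketitle

\section{Introduction}

In the sharp-interface version of the Ohta--Kawasaki model for diblock copolymers~\cite{OK}, one phase occupies a set $E\subset\T^2=\R^2/\mathbb Z^2$ of prescribed area $m\in(0,1)$. Its energy is
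\[
\cJ(E):=P(E)+4\gamma\int_E\int_E G(z-\zeta)\,dz\,d\zeta ,
\]
where $\gamma>0$ and $G$ is the Green function of $-\Delta$ with zero mean. Put $v_E:=2G*\chi_E$, so that $-\Delta v_E=2(\chi_E-m)$. A smooth set is critical when its curvature satisfies $H_E+4\gamma v_E=\lambda$ on $\bd E$ for some constant $\lambda$. The gradient flow of $\cJ$ in $H^{-1}$ is the modified Mullins--Sekerka flow~\cite{NO},
\begin{equation}\label{flow}
V_t=[\bd_{\nu}w_t]\ \text{ on }\bd E_t,\qquad \Delta w_t=0\ \text{ off }\bd E_t,\qquad w_t=H_{E_t}+4\gamma v_{E_t}\ \text{ on }\bd E_t .
\end{equation}
Since components may vanish or merge, large data require weak solutions. We use the flat flows of Luckhaus and Sturzenhecker~\cite{LS}.

Two kinds of results describe the long-time behavior. The first is local. Acerbi, Fusco, Julin and Morini~\cite{AFJM} showed, in dimensions two and three, that strictly stable critical sets attract nearby solutions up to translation. De Gennaro and Kubin~\cite{DK} recently obtained this in every dimension, by means of a quantitative Alexandrov estimate near such a set.

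The second kind allows rough data, but concerns $\gamma=0$. Julin, Morini, Ponsiglione and Spadaro~\cite{JMPS} proved convergence of planar flat flows to unions of discs under a bound on the perimeter. Arya, De Gennaro and Kubin~\cite{ADK} treated general data in $\T^2$, and results in dimension three are in~\cite{JMOS,FJM}. These proofs start from an explicit list of the possible limits. For $\gamma>0$ there is no such list, as is stressed in~\cite{DK}. Ground states have been identified in certain cases~\cite{Reg}, but critical sets are far more varied. They can be degenerate, and they bifurcate even from lamellae~\cite{RW}.

We show that in the plane convergence holds nevertheless, for all data and all parameters.

\begin{theorem}\label{thm:main}
Let $\gamma>0$, $m\in(0,1)$ and $M>0$. There is $\beta=\beta(\gamma,m,M)>0$ with the following property. Let $(E_t)_{t\ge0}$ be any flat flow for~\eqref{flow} starting from a set of finite perimeter $E_0\subset\T^2$ with $|E_0|=m$ and $\cJ(E_0)\le M$. Then there are a generalized critical set $E_\infty$ and a constant $C$ such that
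\[
|E_t\triangle E_\infty|\le Ct^{-\beta}\qquad\text{for all }t\ge1 .
\]
\end{theorem}

A generalized critical set is bounded by finitely many smooth closed curves on which $H+4\gamma v=\lambda$. The curves may touch at finitely many points, and several of them may coincide along a closed geodesic (Definition~\ref{def:crit}). No subsequence and no translation is involved in the statement. To our knowledge, this is the first convergence theorem for~\eqref{flow} with $\gamma>0$ and arbitrary data. It is restricted to the plane, and it does not assert that the flow becomes smooth.

We now describe the proof. The main step is Theorem~\ref{thm:alex}: there are a \emph{finite} set $\Sigma\subset\R$ and $\vartheta>0$ such that
\begin{equation}\label{intro:alex}
\dist(\cJ(F),\Sigma)^{1-\vartheta}\le C\,\big\|H_F+4\gamma v_F-\overline{H_F+4\gamma v_F}\big\|_{L^2(\bd F)}
\end{equation}
for all $C^2$ sets $F$ of area $m$ and perimeter at most $M$. In particular, $\cJ$ has only finitely many critical values below any level.

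Near an embedded critical set, \eqref{intro:alex} is an inequality of the type introduced by Simon~\cite{Sim}, and it comes from analyticity. However, almost critical sets may converge to curves which touch or coincide. The admissible perturbations of such a limit form only a cone. One does not expect the Coulomb term to extend analytically beyond it, because successive Schwarz reflections in two tangent arcs create singularities which accumulate at the contact point.

We study instead the reduced Euler--Lagrange equation along admissible arcs, with the parameter $t$ of the arc made complex. By deforming the interfaces into suitable complex contours, we perform about $|t|^{-k-1}$ Picard iterations in the sector $k|\arg t|<\pi/2$, for every $k$. This excludes flat functions, and it places the reduced energy in a quasianalytic class. Resolution of singularities in such classes, due to Bierstone and Milman~\cite{BM}, then gives~\eqref{intro:alex}.

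Our class is modelled on multisummable functions~\cite{MR,vdDS}, written in terms of Dyn'kin's pseudoanalytic extensions~\cite{Dyn}. Its sectors have exactly the critical opening, so we use a Phragm\'en--Lindel\"of argument in the spirit of~\cite{Ily}. The passage from an Alexandrov-type inequality to the convergence of flat flows follows~\cite{JMPS}.

\section{Preliminaries}

The parameters $\gamma,m,M$ are fixed throughout. We denote by $\mathcal F$ the family of $C^2$ sets $F\subset\T^2$ with $|F|=m$ and $P(F)\le M$. For $F\in\mathcal F$, let $\lambda_F$ be the mean of $H_F+4\gamma v_F$ on $\bd F$, and put
\[
\eps(F):=\|H_F+4\gamma v_F-\lambda_F\|_{L^2(\bd F)} .
\]
The $C^r$ norm is written $\|\cdot\|_r$. The potentials $v_F$ are uniformly bounded in $C^{1,1/2}$. Since $\mathcal F$ is precompact in $L^1$ and $0<m<1$, each $F\in\mathcal F$ admits a vector field $X_F$ with
\begin{equation}\label{field}
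\int_F\dv X_F=1,\qquad \|X_F\|_1\le C(m,M).
\end{equation}

\subsection{Flat flows}
Given $h>0$, set $E^h_0=E_0$, and let $E^h_k$ minimize
\[
\cJ(F)+\frac1{2h}\|\chi_F-\chi_{E^h_{k-1}}\|_{H^{-1}}^2\qquad\text{among sets with }|F|=m .
\]
The nonlocal terms are Lipschitz for the $L^1$ distance. Hence, as in~\cite{AFM,JMPS}, minimizers exist, are of class $C^2$, and satisfy
\begin{equation}\label{EL}
H_{E^h_k}+4\gamma v_{E^h_k}+\phi_k=\text{const}\ \text{ on }\bd E^h_k,\qquad -\Delta\phi_k=\frac{\chi_{E^h_k}-\chi_{E^h_{k-1}}}h,\qquad \int\phi_k=0 .
\end{equation}
Comparison with the previous step gives, for $k<l$,
\begin{equation}\label{diss}
\frac h2\|\nabla\phi_k\|_{L^2}^2\le\cJ(E^h_{k-1})-\cJ(E^h_k),\qquad
\|\chi_{E^h_l}-\chi_{E^h_k}\|^2_{H^{-1}}\le2(l-k)h\big(\cJ(E^h_k)-\cJ(E^h_l)\big).
\end{equation}
A \emph{flat flow} is a family $(E_t)$ such that $E^h_{\lfloor t/h\rfloor}\to E_t$ in $L^1$ for all $t\geq 0$, along some sequence $h\to0$. Flat flows exist by~\eqref{diss} and the Arzel\`a--Ascoli theorem.

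\subsection{Layer potentials}\label{sec:layer}
Let $\Delta\Phi=G$. By the divergence theorem,
\[
v_E(z)=-2\int_{\bd E}\nabla\Phi(z-\zeta)\cdot\nu(\zeta),\qquad
\int_E\int_EG=-\int_{\bd E}\int_{\bd E}\Phi(z-\zeta)\,\nu(z)\cdot\nu(\zeta).
\]
The kernels $\Phi$ and $\nabla\Phi$ are analytic away from $0$. Near $0$, each is an analytic function plus a polynomial times $\log(x^2+y^2)=\log(x+iy)+\log(x-iy)$. Up to integrals with analytic kernels, the potential of an arc $\{y=u(x)\}$ at a nearby point $(x,y)$ is therefore a combination, with polynomial coefficients, of terms $L^\pm[f](x\pm iy)$. Here
\begin{equation}\label{L}
L^\pm[f](z):=\int_\Lambda f(\sigma)\log(z-\zeta_\pm(\sigma))\,d\sigma,\qquad \zeta_\pm(\sigma):=\sigma\pm iu(\sigma),
\end{equation}
and $f$ is a polynomial in $\sigma,u,u'$. For now $\Lambda$ is a real interval. Later both $\Lambda$ and $u$ will be complex.

Suppose that $\zeta_\pm(\Lambda)$ is a Lipschitz graph over some line, and that $z$ varies in one of its two closed sides, away from the endpoints. The logarithm, taken principal at the left end of the arc, then has bounded imaginary part, and $|L^\pm[f]|\le C\sup|f|$. Up to analytic endpoint terms, integration by parts gives
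\begin{equation}\label{parts}
\bd_zL^\pm[f]=L^\pm[(f/\zeta_\pm')'],\qquad \delta L^\pm[f]=L^\pm[\delta f-(f\,\delta\zeta_\pm/\zeta'_\pm)'],
\end{equation}
where $\delta$ denotes a variation of $u$.

Let $W(u)$ be one of the layer potentials above, generated by and evaluated on a system $u$ of locally ordered graphs. Iterating~\eqref{parts}, we obtain
\begin{equation}\label{layer}
\|D^dW(u)[h_1,\dots,h_d]\|_{r-1}\le C(\|u\|_{r+d})\prod_{i=1}^d\|h_i\|_{r+d-1},\qquad r\ge1,\ d\ge0 .
\end{equation}
The constants \emph{do not depend on the distances between the graphs}. For graphs which touch, $D^dW$ is defined by~\eqref{parts}, each graph being seen from the side prescribed by the order.

\subsection{Generalized critical sets}
\begin{definition}\label{def:crit}
A set $E$ with $|E|=m$ is a \emph{generalized critical set} if its oriented boundary is the sum of finitely many smooth closed immersed curves with the following properties.
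\begin{enumerate}
\item For some $\lambda\in\R$, the curvature of every curve equals $w:=\lambda-4\gamma v_E$.
\item The multiple points form finitely many \emph{contact points} and \emph{multiple geodesics}. At a contact point exactly two arcs touch, to finite order and without crossing. A multiple geodesic is a closed geodesic which coincides with at least two of the curves and meets no other.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:comp}
Let $F_i\in\mathcal F$ with $\eps(F_i)\to0$. Along a subsequence, $F_i$ converges in $L^1$ to a generalized critical set $E$, the components of $\bd F_i$ converge in $C^1$ to its curves, and $\lambda_{F_i}\to\lambda$. On a multiple geodesic $w=0$, and the normal derivative of $w$ does not vanish identically.
\end{proposition}

\begin{proof}
\textbf{Step 1: compactness.} Testing the first variation of the perimeter with~\eqref{field} bounds $\lambda_{F_i}$. Hence $H_{F_i}$ is bounded in $L^2$. A boundary component has either length at least $1$ or total curvature at least $2\pi$. So the lengths are bounded below, and the number of components is bounded. The constant speed parametrizations converge, weakly in $H^2$ and strongly in $C^1$, to curves with curvature $w$.

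The limit curves cannot cross. Near any of their points they are graphs $u_1\le\dots\le u_q$ with $u_j(0)=u_j'(0)=0$ and alternating orientations. Thus
\begin{equation}\label{ode}
u_j''=\pm(-1)^j(1+u_j'^2)^{3/2}w(x,u_j).
\end{equation}
They are smooth, by~\eqref{layer} with $d=0$ and a bootstrap. The functions $u_j$ and $u_{j+2}$ solve the same Cauchy problem. If $q\ge3$, all the graphs therefore coincide, and~\eqref{ode} shows that they are straight and that $w=0$ on them.

\textbf{Step 2: tangency of infinite order.} We claim that the same holds if $q=2$ and $u_2-u_1$ is flat at $0$. Adding the two equations shows that $u_1$ and $u_2$ are flat. Hence $w(x,0)=O(|x|^n)$ for all $n$.

Let $\Omega$ be the region between the graphs over a small interval $|x|<R$, and put $M_n:=\sup_{|x|<R}|x|^{-n}(|u_1|+|u_2|)$. We can write
\[
w(x,0)=\psi(x)+c\int_\Omega\log|1-x/\zeta|\,d\zeta ,
\]
with $\psi$ holomorphic and bounded in the complex disc of radius $R$. For $s\in\C$ one has
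\[
\Big|\log|1-s|+\re\sum_{1\le j<n}s^j/j\Big|\le Cn|s|^n(1+\log_-|1-s|).
\]
Since $|\zeta|\ge|\re\zeta|$, the function $w(x,0)$ differs from a polynomial of degree less than $n$ by at most $Cn|x|^n(R^{-n}+M_n)$. By flatness this polynomial is zero.

Now $|u_j''|\le C(|w(x,0)|+|u_j|)$. Two integrations give $M_n\le Cn^{-1}(R^{-n}+M_n)$. Thus $M_n\le R^{-n}$ for large $n$, and $u_1=u_2=0$ on $(-R,R)$.

It follows that on each curve the points of infinite order tangency form an open and closed set. This proves property (2).

\textbf{Step 3: the normal derivative.} Suppose that $w=\bd_yw=0$ on a multiple geodesic, which we lift to $\{y=0\}\subset\R^2$. Let $y_0$ be the least positive height attained by the lifted curves. In the strip $0<y<y_0$ the function $\chi_E$ is constant, and by unique continuation $w=4\gamma(\chi_E-m)y^2$. If the strip lies in $E$, the lowest arc through a point of height $y_0$ has curvature at most $0$ there, whereas $w>0$. If it lies in the complement, both signs are reversed. In either case we have a contradiction.
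\end{proof}

\subsection{A quasianalytic class}
Consider germs at the origin of bounded $C^1$ functions $F(t,\y)$, with $t\in\C\setminus\{0\}$ and $\y\in\C^d$. We require that $F$ is holomorphic in $\y$ and real for $t>0$, $\y\in\R^d$. We also require that, for some constants $B,c,C>0$ and $L\in\mathbb N$,
\begin{equation}\label{class}
\begin{aligned}
|\bar\bd_tF|&\le C\exp\big(-c\cos^B(k\arg t)\,|t|^{-k-1}\big)&&\text{if }k|\arg t|<\pi/2,\quad k=0,\dots,L-1,\\
\bar\bd_tF&=0&&\text{if }L|\arg t|<\pi/2 .
\end{aligned}
\end{equation}
The condition with $k=0$ holds in a full punctured disc. By the Cauchy--Pompeiu formula, $F$ then has an asymptotic expansion $\hat F=\sum_it^iF_i(\y)\in\R[[t,\y]]$ as $t\to0$ in $\C$.

These germs form a ring which contains the real analytic germs. It is closed under $\bd_\y$, and under division by $t$ when $F_0\equiv0$. By the chain rule for $\bar\bd_t$, it is also closed under substitution in $\y$ and under the implicit function theorem in $\y$.

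The substitution $t\mapsto t^e$, $e\in\mathbb N$, preserves~\eqref{class}: the new condition of index $k$ follows from the old one of index $\lfloor k/e\rfloor$. We let $\cA_d$ be the ring of all functions $F(t^{1/e},\y)$, $t>0$. We freely replace $t$ by a power of $t$.

\begin{lemma}\label{lem:watson}
If $F\in\cA_0$ and $\hat F=0$, then $F(t)=0$ for small $t>0$.
\end{lemma}

\begin{proof}
First let $f$ be $C^1$ on the closed half-plane $\mathbb H=\{\re z\ge0\}$, with $|f|\le Ce^{-c|z|}$ and $|\bar\bd f|\le Ce^{-c|z|^{1+a}}$ for some $a>0$. We claim that
\begin{equation}\label{half}
|f(z)|\le Ce^{-c'(\re z)^{1+a}},\qquad\text{and that $f=0$ if $\bar\bd f=0$.}
\end{equation}
Put $\mathcal T(\varphi):=\frac1{2\pi i}\int_{\bd\mathbb H}f\varphi\,d\zeta-\frac1\pi\int_{\mathbb H}\varphi\,\bar\bd f$, so that $f(z)=\mathcal T((\zeta-z)^{-1})$. The function $s\mapsto\mathcal T(e^{s\zeta})$ is analytic on $\R$. It vanishes for $s\le0$ by Stokes' theorem, hence for all $s$. Integrating in $s$, we get
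\[
f(z)e^{sz}=\mathcal T\big(e^{s\zeta}(\zeta-z)^{-1}\big).
\]
For $\re z\ge1$ and $s\geq0$ the right-hand side is at most $C\exp(Cs^{1+1/a})$, and at most $C$ if $\bar\bd f=0$. Optimizing in $s$ gives~\eqref{half}.

We now show by induction that $|F|\le C\exp(-c|t|^{-k})$ for $|\arg t|\le\pi/(2k)$. The Cauchy--Pompeiu formula for the bounded function $F/t^n$ gives $|F|\le C^{n+1}n!\,|t|^n$ for all $n$. This is the case $k=1$.

Assume the bound for some $k<L$. Substitute $t^{-k}=z+(z+1)^b+R$, with $b<1$ close to $1$ and $R$ large. For $z\in\mathbb H$ we have $\cos^B(k\arg t)\ge c|t|^{1/2}$. So~\eqref{half} applies, and gives $|F|\le C\exp(-c|t|^{-k-1/2})$ for $|\arg t|\le\pi/(2k+1)$. In this sector $\cos(k\arg t)$ is bounded below. We apply~\eqref{half} again, with $t^{-k-1/2}=z+R$, and obtain the bound for $k+1$.

Finally, the substitution $t^{-L}=z+R$ and the second part of~\eqref{half} give $F=0$.
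\end{proof}

An \emph{arc} is a vector of real formal power series in some $t^{1/e}$. Let $\hat\y$ be an arc with $\hat\y(0)=0$. A \emph{specialization of $\hat\y$ of order $J$} is a vector $\y(t)\in(\cA_0)^d$ which agrees with $\hat\y$ up to $O(t^J)$ and satisfies all the relations of $\hat\y$. The latter means that
\[
F\in\cA_d,\quad\hat F(t,\hat\y)=0\qquad\Longrightarrow\qquad F(t,\y(t))=0\ \text{ for small }t>0 .
\]
The next lemma is an analogue of Artin's approximation theorem~\cite{Art}. Its proof uses a maximal rank argument, as in~\cite{Wil}.

\begin{lemma}\label{lem:artin}
Specializations of every order exist.
\end{lemma}

\begin{proof}
Let $\mathfrak a\subset\cA_d$ be the ideal of relations. Choose a maximal system $F=(F_1,\dots,F_s)$ in $\mathfrak a$ whose $\y$-gradients at $\hat\y$ are independent over the field of Puiseux series. Split $\y=(\y',\y'')$ so that $\Delta:=\det\bd_{\y'}F$ is nonzero at $\hat\y$, say of order $e$. The vector fields
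\[
D_i:=\Delta\,\bd_{\y_i''}-\big(\operatorname{adj}(\bd_{\y'}F)\,\bd_{\y_i''}F\big)\cdot\bd_{\y'}
\]
annihilate $F$. By maximality, $D_i\mathfrak a\subset\mathfrak a$.

Take $J>e$, and let $[\,\cdot\,]_J$ denote truncation after degree $J$. Substitute $\y'=[\hat\y']_J+t^Jz'$ and $\y''=[\hat\y'']_{2J}+t^{2J}z''$. Multiply $F$ by the adjugate matrix at the truncated arc, and divide by $t^{J+e}$. The resulting system belongs to $\cA_d$, vanishes at the origin, and has invertible differential in $z'$. So it has a solution $z'=\varphi(t,z'')$ in our class. The graph of $\varphi$ formally contains $\hat\y$, and the $D_i$ span its tangent space there.

Let $P\in\mathfrak a$. All the derivatives $D_{i_1}\cdots D_{i_l}P$ vanish at $\hat\y$. Hence the expansion of $P$ on the graph is identically zero. By Lemma~\ref{lem:watson}, the point of the graph with $z''=0$ is a specialization.
\end{proof}

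\begin{definition}
Let $\hat\xi$ be an arc, and let $f$ be smooth near $\hat\xi(0)$. We call $f$ \emph{tame along $\hat\xi$} if there are $X,Z$ with entries in some $\cA_d$, and an arc $\hat\y$ with $\hat X(t,\hat\y)=\hat\xi$, such that
\[
f(X(t,\y(t)))=Z(t,\y(t))\qquad\text{for small }t>0
\]
for every specialization $\y(t)$ of sufficiently high order. We call $f$ \emph{regular along $\hat\xi$} if $f$ and all its partial derivatives are tame along $\hat\xi$. For an open set $\Omega$, we denote by $\cQ(\Omega)$ the smooth functions which are regular along every arc based in $\Omega$.
\end{definition}

By Lemma~\ref{lem:artin}, $\hat Z(t,\hat\y)$ is then the Taylor series of $f$ evaluated at $\hat\xi$.

\begin{lemma}\label{lem:closure}
Analytic functions are regular along every arc. Regularity along corresponding arcs is preserved by composition and by passing to a local inverse. If $f$ is smooth and $\xi_1f$ is regular along $\hat\xi$, then so is $f$. A function of class $\cQ$ which is flat at a point vanishes near that point.
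\end{lemma}

\begin{proof}
For analytic $f$ take $X=\hat\xi(0)+\y$ and $Z=f(X)$. Several representations can be combined by concatenating their variables $\y$. Any formal identity between their $X$'s and $Z$'s is then a relation, and so it holds at specializations. This gives composition. For an inverse we exchange $X$ and $Z$. In both cases the chain rule takes care of the derivatives.

For the division, put $f_1=\xi_1f$. If $\hat\xi_1=0$, then $X_1=0$ is a relation, and on $\{\xi_1=0\}$ we have $\bd^\nu f=\bd_1\bd^\nu f_1/(\nu_1+1)$. Suppose $\hat\xi_1\ne0$. The function $\xi_1^{|\nu|+1}\bd^\nu f$ is a polynomial in $\xi_1$ and in derivatives of $f_1$, so it is represented by some $(X,Z_1)$. Add a variable $\y_0$, whose arc is $\bd^\nu f(\hat\xi)-\bd^\nu f(\hat\xi(0))$, and set $Z=\bd^\nu f(\hat\xi(0))+\y_0$. Then $X_1^{|\nu|+1}Z=Z_1$ is a relation, and $X_1\ne0$ at specializations of high order. Hence $(X,Z)$ represents $\bd^\nu f$.

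Finally let $f\in\cQ$, and consider a ray $\xi_0+t\eta$. The identity $X=\xi_0+t\eta$ is a relation, so $f(\xi_0+t\eta)\in\cA_0$ by Lemma~\ref{lem:artin}. By Lemma~\ref{lem:watson}, the set where the restriction of $f$ to a segment is flat is open. It is also closed, and the last claim follows.
\end{proof}

Thus $\cQ$ contains the polynomials, is quasianalytic, and is closed under composition, differentiation, division by a coordinate and inverse. These are the axioms (3.1)--(3.6) of~\cite{BM}. By~\cite[Theorem~5.9]{BM}, near any point a nonzero function of such a class is transformed, by a finite sequence of blowings-up, into one which is locally a monomial times a unit. We use this in the following form.

\begin{lemma}\label{lem:res}
Let $f_1,\dots,f_s$ be of class $\cQ$ near $0\in\R^d$, and let $\eta_i\to0$. There are a map $\pi$ of class $\cQ$ and points $\tilde\eta_i\to0$, with $\pi(\tilde\eta_i)=\eta_i$ along a subsequence, such that each $f_j\circ\pi$ is zero or a monomial times a unit. Moreover, $f_j\circ\pi$ divides $f_l\circ\pi$ in $\cQ$ whenever $f_j(\eta_i)\ne0$ and $f_l(\eta_i)/f_j(\eta_i)$ is bounded.
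\end{lemma}

\begin{proof}
Resolve the product of the nonzero germs among the $f_j$ and $f_j-f_l$. Blowings-up are proper and surjective, so the $\eta_i$ have lifts which converge along a subsequence. We center the coordinates at their limit. If two functions and their difference are monomials times units, then one of the two divides the other. Boundedness along the sequence determines which one.
\end{proof}

\section{Quantitative Alexandrov Theorem}

\begin{theorem}\label{thm:alex}
There are a finite set $\Sigma\subset\R$, an exponent $\vartheta\in(0,1/2)$ and $C>0$, depending only on $\gamma,m,M$, such that
\[
\dist(\cJ(F),\Sigma)^{1-\vartheta}\le C\eps(F)\qquad\text{for all }F\in\mathcal F .
\]
\end{theorem}

Until the last paragraph of this section, we fix a sequence $F_i$ which converges as in Proposition~\ref{prop:comp}. We write $\eps_i=\eps(F_i)$.

\subsection{Reduction to finite dimensions}
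We enclose each contact point in a small rectangle, and each multiple geodesic in a thin annulus. We call these regions \emph{windows}. In each window we use Cartesian coordinates in which the arcs, called \emph{sheets}, are graphs $u_1\le\dots\le u_q$ of slope less than $1/100$. The \emph{core} of a rectangle is its middle third in the variable $x$. The core of an annulus is the whole annulus.

Nearby systems of curves are written as $z_0(s)+u(s)\nu_0(s)$, where $s$ ranges in a finite union of circles. The smooth map $z_0$ and the transversal field $\nu_0$ are chosen so that in the windows $s=\pm x+\text{const}$ and $u=\pm u_j$. In the annuli we take $s=x$ and $u=u_j$. We regard the multiplier $\lambda$ as one more, scalar, component of $u$. The limit corresponds to a smooth $u_*$, and $(F_i,\lambda_{F_i})$ corresponds to $u^i$, with $u^i\to u_*$ in $C^1$.

The linear maps $g(u)=u_{j+1}-u_j$ are the \emph{gaps}. We call $u$ \emph{admissible} if all its gaps are nonnegative. This is a convex condition. An admissible $u$ near $u_*$ bounds a set $E(u)$, and we define
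\[
\cL(u):=\text{total length of the curves}+4\gamma\int_{E(u)}\int_{E(u)}G-\lambda\,(|E(u)|-m).
\]
In particular $\cL(u^i)=\cJ(F_i)$. The equation $H+4\gamma v=\lambda$ takes the form
\[
u''=N(u):=a_0(s,u,u')+a_1(s,u,u')\,(\lambda-4\gamma v_{E(u)}).
\]
Here $a_0,a_1$ are analytic in $(u,u')$, and they do not depend on $s$ in the windows. We have $\|(u^i)''-N(u^i)\|_{L^2}\le C\eps_i$.

Since $\nabla v$ is bounded and $G$ is uniformly integrable along the curves,
\begin{equation}\label{lip}
N:C^1\to C^0\quad\text{and}\quad D\cL:C^1\to(C^1)^*\quad\text{are Lipschitz on admissible functions near }u_* .
\end{equation}

We extend $N$ and $\cL$ to smooth functions which are not admissible. The potential of sheet $j$ at $(x,u_j(x)+g)$, for $g\ge0$, is smooth in $(x,g)$. We extend it to $g<0$ by Seeley's linear extension operator~\cite{See}, which is bounded on every $C^r$, and we use the extension for the sheets of higher index. We proceed symmetrically for those of lower index. The extended $N$ satisfies~\eqref{layer}, and at admissible functions its derivatives are given by~\eqref{parts}.

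Let $A$ be a set of gaps of the annuli. The gaps in $A$ and those of the rectangles are called \emph{active}. Let $Y_A$ be the space of all $u$ whose other gaps vanish. We project onto $Y_A$ by averaging the heights of sheets joined by inactive gaps. This projection, denoted $P_A$, preserves admissibility.

Let $\Pi_n$ be the Fourier projection of order $n$, acting as the identity on $\lambda$. Put
\[
K_n:=\bd_s^{-2}(1-\Pi_n),\qquad T_A:=K_nP_AN,\qquad R_A(u):=u-\Pi_nu-T_A(u).
\]
The operator $K_n$ gains two derivatives, and $\|K_nf\|_r\le Cn^{-1/2}\|f\|_{r-1}$. Together with~\eqref{layer}, this gives
\begin{equation}\label{T}
\begin{aligned}
\|T_A(u)\|_r&\le n^{-1/2}C(\|u\|_r),&\qquad\|DT_A(u)h\|_r&\le n^{-1/2}C(\|u\|_{r+1})\|h\|_r,\\
\|T_A(u)\|_{r+1}&\le C_n(\|u\|_r),&\|DT_A(u)h\|_{r+1}&\le C_n(\|u\|_{r+1})\|h\|_r .
\end{aligned}
\end{equation}
Take $n$ large and $\xi\in\Pi_nY_A$ near $\xi_*:=\Pi_nu_*$. Then $u\mapsto\xi+T_A(u)$ preserves a small $C^2$ ball around $u_*$ and contracts the $C^1$ distance. We denote its fixed point by $U_A(\xi)$, so that $U_A(\xi_*)=u_*$.

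By the second line of~\eqref{T}, $U_A(\xi)$ is smooth and $1-DT_A$ is invertible on every $C^r$. Taking difference quotients, we see that $U_A$ is smooth in $(\xi,s)$. For a fixed trigonometric polynomial $\zeta\in Y_A$, the first line gives
\begin{equation}\label{DU}
DU_A(\xi_*)\zeta\to\zeta\quad\text{in every }C^r\text{ as }n\to\infty .
\end{equation}

\begin{lemma}\label{lem:proj}
If $u\in Y_A$ is admissible and sufficiently close to $u_*$ in $C^1$, there is an admissible $U_A(\xi)$ with $\|u-U_A(\xi)\|_1\le C\|R_A(u)\|_1$.
\end{lemma}

\begin{proof}
Fix, independently of $n$, a trigonometric polynomial $\mathbf e\in Y_A$ whose active gaps are at least $1$. Let $O(f):=f+c(f)\mathbf e$, where $c(f)$ is the maximum of the negative parts of the gaps of $f$. By~\eqref{lip}, the map $f\mapsto O(\Pi_nu+T_A(f))$ is a contraction in $C^1$ on admissible functions. It moves $u$ by at most $C\|R_A(u)\|_1$. Its fixed point is close to $u_*$ in $C^2$, and hence equals $U_A(\Pi_nu+c\,\mathbf e)$ for some $c$.
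\end{proof}

\begin{lemma}\label{lem:analytic}
Let $\bar u=U_A(\xi)$ be admissible. Suppose that in some annulus each gap of $\bar u$ is either positive or identically zero. Then $\bar u$ and all the derivatives $\bd^\nu_\xi U_A(\xi)$ are analytic in $x$ in that annulus.
\end{lemma}

\begin{proof}
We use the parameter trick of~\cite{Ang}. The curves outside the annulus generate a potential which is analytic inside it, and we freeze this potential. Averaging the equations of coinciding sheets gives a fixed point equation for disjoint graphs. It is analytic in $u\in C^1$. Indeed, $\log((x-\sigma)^2+(u(x)-u(\sigma))^2)$ is $\log(x-\sigma)^2$ plus an analytic function of the difference quotient.

The translate $\bar u(\cdot+a)$ solves the same equation with $\xi$ and the frozen potential translated. These data are analytic in $a$. By the implicit function theorem, $\bar u(x+a)$ is analytic in $a$.

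In the annulus, a derivative $h=\bd^\nu_\xi U_A$ solves $h=\mathcal Kh+f$. Here $\mathcal K$ is the part of $DT_A(\bar u)$ acting on the sheets of the annulus. It is a contraction on $C^1$, and its conjugates by translations depend analytically on $a$. By~\eqref{parts} and induction on $|\nu|$, the term $f$ is built from analytic functions and from one-sided layer potentials of analytic densities on analytic curves. So $f$ is analytic, and the same argument applies to $h$.
\end{proof}

\subsection{Complex continuation along admissible arcs}
Let $\xi(t)$, $0\le t<t_0$, be a smooth path near $\xi_*$ such that $U_A(\xi(t))$ is admissible. Let $\hat\xi$ be its Taylor series. For each active gap we write
\[
g(U_A(\xi(t)))=t^{o(g)}\big(\bar g(x)+O(t)\big),\qquad\bar g\not\equiv0 .
\]
If the left-hand side is flat in $t$, we set $o(g)=\infty$ and leave $\bar g$ undefined. We impose the following condition.
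\begin{itemize}
\item[$(\star)$] Every zero $a$ of $\bar g$ has finite order. At such a zero, every other active gap $g'$ of the same window satisfies $o(g')\le o(g)$ and $\bar g'(a)\ne0$.
\end{itemize}
Here and below, $g'$ denotes a second gap and not a derivative.

\begin{proposition}\label{prop:arc}
Assume $(\star)$. Then $\cL\circ U_A$ and the Fourier coefficients of $U_A$ and of $N\circ U_A$ are regular along $\hat\xi$. Moreover, $(\xi,x)\mapsto g(U_A(\xi))(x)$ is regular along $(\hat\xi,\hat x)$, provided that $\hat x(0)$ lies in the core and is not a zero of $\bar g'$ for another gap $g'$ of the window.
\end{proposition}

\begin{proof}
\textbf{Step 1: preparations.} Put $\bar u=U_A(\xi(0))$. We may increase $n$. Indeed, let $\tilde U_A$ be the reduction of order $\tilde n>n$ near $\bar u$. Then $U_A(\xi)=\tilde U_A(\tilde\xi)$, where $\xi=\tilde\xi-\Pi_{\tilde n}T_A(\tilde U_A(\tilde\xi))$. The right-hand side has invertible differential in $\tilde\xi$, because $1-DT_A$ is injective. So Lemma~\ref{lem:closure} transfers the conclusion from $\tilde n$ to $n$.

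Let $A':=\{g\in A:o(g)<\infty\}$ and $T:=T_{A'}$. The admissible functions $P_{A'}U_A(\xi(t))$ solve $u=\xi(t)+T(u)$ up to $O(t^\infty)$. Through Step 5 we work in $Y_{A'}$, and identify the sheets which coincide in this space.

We call a window \emph{thin} if it has an active gap with $o(g)\ge1$. In such a window, $(\star)$ shows that the gaps with $o(g)=0$ have no zeros. Hence, by Lemma~\ref{lem:analytic}, all Taylor coefficients of $U_A(\xi(t))$ are analytic there.

Let $a$ be a zero of $\bar g$ of order $b$. We apply the formal Weierstrass and Puiseux theorems, and replace $t$ by a power. The Taylor series of $t^{-o(g)}g$ at $(a,0)$ becomes a unit times
\[
\prod_{i=1}^b(x-\hat x_i(t)),\qquad\hat x_i\in a+t\,\C[[t]] .
\]
The nonreal roots come in conjugate pairs. The real ones have even multiplicity, since $g\ge0$. We call the distinct real roots \emph{nodes}, and collect all of them in a vector $\hat\alpha$.

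\textbf{Step 2: the iteration.} Fix a space of trigonometric polynomials in $Y_{A'}$ which interpolates uniquely the jets of the gaps at the points $\hat\alpha(0)$, to the total multiplicity of the nodes based there. Let $\alpha$ be complex and near $\hat\alpha(0)$. We obtain $I_\alpha u$ from $u$ by subtracting the element of this space for which the gaps vanish at the points $\alpha$, with their multiplicities. The coefficients of this correction are controlled by divided differences of the gaps.

Fix $r\ge2$ larger than the sum of the orders of all zeros. The other constants are chosen in the order $R_0$, $n$, $L$, $J$, $J'$, $\eps_0$. The last of them is small and the others are large. After that, $|t|$ is taken small. For small complex $\y$, put
\[
(\xi,\alpha):=[(\hat\xi,\hat\alpha)]_J+t^J\y .
\]

Let $\rho$ be a dyadic number with $\rho/4<|t|<4\rho$. Let $u^\flat$ be the Taylor polynomial of degree $J'$ of $U_A(\xi(t))$, modified as follows. On circles which do not belong to thin windows, we replace each coefficient by its Fourier sum of order $\lfloor\rho^{-1/4}\rfloor$. On the real axis this changes it by $O(\rho^\infty)$. The function $u^\flat$ is bounded, with all its derivatives, for $|\im s|\le\rho^{1/4}$. In thin windows this holds in a fixed strip. Define
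\begin{equation}\label{iter}
u^{(0)}:=I_\alpha u^\flat,\qquad u^{(i+1)}:=I_\alpha\big(\xi+T(u^{(i)})\big).
\end{equation}
Our task is to give a meaning to many steps of~\eqref{iter} when $t$ is complex.

We have $u^{(0)}-u^\flat=O(|t|^J)$. Near a zero $a$, the gap $g^0:=g(u^{(0)})$ satisfies
\begin{equation}\label{factor}
g^0(x)=t^{o(g)}\mathsf P(x)\big(c(\re x)+O(|\im x|+|t|^{3/4})\big)+O(|t|^J|\mathsf Q(x)|),\qquad c>0 .
\end{equation}
Here $\mathsf Q$ is the monic polynomial whose roots are the points $\alpha$ near $a$, with multiplicity. The polynomial $\mathsf P$ is $\mathsf Q$ times the factors $x-[\hat x_i]_J$ of the nonreal roots. For $|x-a|\le\rho^{1/4}$, \eqref{factor} is Taylor's formula, and the remainder is divisible by $\mathsf Q$ because $g^0$ and $\mathsf P$ are. For larger $|x-a|$ it holds because all roots are $a+O(t)$. Away from the zeros, \eqref{factor} holds with $\mathsf P=\mathsf Q=1$.

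\textbf{Step 3: the contours.} We attach a tree to each gap with $o(g)<\infty$. Its initial vertex has depth $0$, coordinate $x$, profile $\bar g$ and \emph{level} $o(g)$. Let $v$ be a vertex with coordinate $x_v$, profile $g_v$ and level $\ell(v)$. Each real zero $a$ of $g_v$, of order $b$, gives a child $v'$ with
\[
x_v=a+tx_{v'},\qquad\ell(v')=\ell(v)+b-1 .
\]
At depth $j\ge1$ we have $x=c_v(t)+t^jx_v$, with $c_v$ a real polynomial. The factorization in Step 1 gives
\[
t^{-j}g=t^{\ell(v)}\big(g_v(x_v)+O(t)\big),
\]
and this defines the profile $g_v$. It is a nonnegative polynomial, whose degree is the order $b\ge2$ of the zero which produced $v$. So the levels increase strictly along each branch. We say that $v$ \emph{carries} the series congruent to $c_v$ modulo $t^j$. The infinite branches correspond to the nodes.

Given $k\ge0$, we call $v$ \emph{good} if $\ell(v)\le k$. We call it \emph{terminal} if it is not good but its parent is. Choose $L$ larger than all finite $o(g)$, and so large that the following holds for $k=L$: each terminal vertex carries one node and no other root, and it carries $\hat x$ only if $\hat x$ is that node.

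Fix $k\le L$ and $t$ with $\theta:=\arg t$ satisfying $k|\theta|<\pi/2$ and $\cos k\theta>|t|^{1/10}$. By symmetry we take $\theta\ge0$. Put $\delta:=\eps_0\cos k\theta$, so that $|t|^{1/4}\ll\delta$. Fix a finite $p$ with
\[
1\le p\le p_k(t),\qquad\text{where }p_k(t):=\delta^{2r}|t|^{-k-1}\ \text{ for }k<L,\qquad p_L(t):=\infty .
\]

For good $v$ we define $X_v:\R\to\C$ recursively, starting from the deepest vertices. We put $X_v(\sigma)=\sigma$, except within distance $2|t|^{1/2}$ of a zero $a$ belonging to a good child $v'$. There we put
\[
X_v(a+\sigma):=a+|t|e^{i\psi(\sigma)}X_{v'}(\sigma/|t|),\qquad
\psi(\sigma):=\theta\min\big\{1,\,(1+|t|^{1/4}-|\sigma||t|^{-1/2})_+\big\}.
\]
For $|\sigma|\le|t|^{3/4}$ this is just $X_{v'}$, read in the coordinate $x_v$.

The initial vertices give one curve $X$ in each window, since different gaps have different zeros. Where no modification is prescribed, $X(\sigma)=\sigma$. Put $\sigma_v:=c_v(|t|)$. When $k=L$ we make one further change near each terminal vertex, of depth $j$ and with node $\alpha_v$. We add to $X$ the term $(\alpha_v-c_v(t))\chi((\sigma-\sigma_v)/|t|^{j-1})$, where $\chi$ is a fixed cutoff of small support, equal to $1$ near $0$. Then $X$ passes through the node, and $X'$ changes by $O(t)$.

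The width of our family of contours is
\[
\omega(\sigma):=\delta\min\Big\{d_0(\sigma),\ \min_v\big(|\sigma-\sigma_v|+d_v\big)\Big\},
\]
where $v$ runs over the good and the terminal vertices of depth $j\ge1$, and
\[
d_v:=|t|^j\ \ (v\text{ good}),\qquad d_v:=|t|^j\delta^{-2}\ \ (v\text{ terminal},\,k<L),\qquad d_v:=|t|^j/p\ \ (v\text{ terminal},\,k=L).
\]
In thin windows $d_0=1$. Elsewhere $d_0=(|t|^{1/3}-\dist(\sigma,\text{cores}))_+$. Define
\[
X_\tau(\sigma):=X(\sigma)+i\tau e^{ik\theta/6}\omega(\sigma),\qquad|\tau|\le1 .
\]
For $k\geq1$ we have $-\arctan\theta-C\delta\le\arg X_\tau'\le k\theta+C\delta$. For $k=0$ we have $\arg X'_\tau=O(\delta)$. Hence the $X_\tau$ are ordered graphs over $e^{ik\theta/6}\R$, with an absolute Lipschitz bound.

The \emph{small set} of $g$ is the union of the intervals $|\sigma-\sigma_v|\le d_v$ over its terminal vertices. If $o(g)>k$, it is the whole window. We claim that
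\begin{align}
|g^0(X_\tau(\sigma))|&\le C\delta\,\omega(\sigma)/p&&\text{on the small set},\label{small}\\
\big|\arg\big(g^0(X_\tau(\sigma))/X'_\tau(\sigma)\big)\big|&\le k\theta+C\delta&&\text{elsewhere}.\label{angle}
\end{align}

For~\eqref{small}, consider first a terminal vertex whose profile has degree $b$. If $k<L$, then $|g^0|\le C|t|^{k+1+j}\delta^{-2b}$ and $\omega\ge|t|^j/\delta$. If $k=L$, then $|g^0|\le C|t|^{L+1+j}p^{-2}$ and $\omega\ge\delta|t|^j/p$. Suppose next that $o(g)>k$. By $(\star)$, every gap of the window which has zeros also has order greater than $k$. So $\omega=\delta$, while $|g^0|\le C|t|^{k+1}$. In each case~\eqref{small} follows.

For~\eqref{angle}, note that off the small set all roots are at distance at least $c\,\omega/\delta$ from $X(\sigma)$. The nonreal ones are also at distance at least $c|t|^{L+1}$, so the last term of~\eqref{factor} is negligible. It is therefore enough to take $\tau=0$. On the straight parts of $X_v$, the argument is $\ell(v)\theta+O(\delta)$. In the transition zone $|t|^{3/4}\le|\sigma|\le2|t|^{1/2}$ around a good child $v'$, it equals
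\[
\ell(v)\theta+(b-1)\psi+\arctan|\sigma\psi'|+O(|t|^{1/4}).
\]
Since $|\sigma\psi'|\le\theta-\psi+\theta|t|^{1/4}$ and $b\ge2$, this lies between $0$ and $\ell(v')\theta\le k\theta$, up to $O(|t|^{1/4})$.

It remains to consider places where $X$ is bent because of another gap $g'$. There the argument is $o(g)\theta-\arg X'+O(\delta)$. By $(\star)$ we have $o(g)\le o(g')\le k-1$, and~\eqref{angle} follows again.

Every node, and every point $[\hat x]_J+O(t^J)$, lies on some $X_\tau$ with $|\tau|\le1/4$. To see this, follow the series down the tree. At its last good vertex, of depth $j$, it is within $O(|t|^{j+1})$ of $X$, and there $\omega\ge c|t|^{j+1}/\delta$. If there is no good vertex, then $\omega=\delta$. The only exception is a node when $k=L$, and it lies on $X$ by construction. When $\hat x$ is a node, we use the corresponding component of $\alpha$ in place of $[\hat x]_J+O(t^J)$.

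\textbf{Step 4: the complex sheets are ordered.} The vertical direction is not exactly normal to the sheets. We compensate by shifting their contours. Let $\varkappa:=\bar u'/(1+\bar u'^2)$, evaluated at $\re x$ on the sheet in question.

In a thin window we put $\Psi_j(x):=x-\varkappa\,(u_j^{(0)}(x)-\tilde u(x))$. Here $\tilde u$ is a convex combination of the heights $u_l^{(0)}$ of the sheets which coincide with sheet $j$ at $t=0$. Its coefficients are fixed smooth functions of $\re x$, the same for all these sheets. Near each zero of a gap between them, $\tilde u$ is the lower sheet of that gap.

In the other windows $\Psi_j$ is the identity, with one exception. For the upper sheet of a gap $g$, near a zero $a$, we put $\Psi_j(x):=x-\varkappa\,g^0(x)\chi((\re x-a)|t|^{-1/3})$.

The maps $\Psi_j$ are $O(|t|^{1/3})$-close to the identity in $C^1$. Those of the two sheets of a gap fix its nodes, and near $\hat x$ they move points by much less than $\omega$. Let $\Lambda_{j,\tau}:=\Psi_j(X_\tau)$. Let $D(\tau_0)$ be the union, sheet by sheet, of the contours with $|\tau|\le\tau_0$, completed by the real axis outside the windows. Functions on $D(\tau_0)$ are required to be holomorphic in its interior. We always have $\tau_0\ge1/2$.

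Two points on a component of $D(\tau_0)$ can be joined inside it by a path of length comparable to their distance. Consequently, divided differences of order $l$ are bounded by $C\sup|f^{(l)}|$. This follows by induction on $l$: subtract a multiple of $x^{l-1}$ so that $f^{(l-1)}$ vanishes at one of the points, and apply the recursion formula to the two most distant points. In particular, $I_\alpha$ is uniformly bounded on $C^l(D(\tau_0))$ for $l\ge r$.

Let $\mathcal B$ be the convex set of functions $u$ on $D(\tau_0)$ with
\[
I_\alpha u=u,\qquad\|u-u^\flat\|_r\le|t|^{J-1},\qquad\|u\|_{r+1}\le R_0 .
\]
For $u\in\mathcal B$ consider the Lipschitz graphs $Z_j^\pm(\tau):=\{x\pm iu_j(x):x\in\Lambda_{j,\tau}\}$. We claim that
\begin{equation}\label{order}
Z^+_{j+1}(\tau)\text{ lies above }Z^+_j(\tau-1/p),\qquad Z^-_{j+1}(\tau)\text{ lies below }Z^-_j(\tau+1/p).
\end{equation}

This is clear where the two sheets are a positive distance apart at $t=0$. Let $x=X_\tau(\sigma)$, $x_-=\Psi_j(x)$ and $x_+=\Psi_{j+1}(x)$. Wherever the shift is not cut off, $x_+-x_-=-\varkappa g^0(x)$, and
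\begin{equation}\label{normal}
\big(x_+\pm iu_{j+1}(x_+)\big)-\big(x_-\pm iu_j(x_-)\big)=\pm i\,\frac{1\pm i\bar u'}{1+\bar u'^2}\,g^0(x)(1+O(\delta))+O(|t|^{J-1}|\mathsf Q(x)|).
\end{equation}
For $u=u^{(0)}$ this is Taylor's formula. In general, the two components of $u-u^{(0)}$ have the same Hermite polynomial at the nodes. Each differs from it by $O(|t|^{J-1}|\mathsf Q|)$, which gives~\eqref{normal}.

On the small set, the right-hand side of~\eqref{normal} is $O(\delta\omega/p)$. On the other hand, $x_-\pm iu_j(x_-)$ is at distance at least $c\,\omega/p$ from $Z_j^\pm(\tau\mp1/p)$. So~\eqref{order} holds there.

Off the small set the last term of~\eqref{normal} is negligible. The tangent to $Z_j^\pm(\tau)$ has direction $(1\pm i\bar u')X_\tau'(1+O(\delta))$. For $\eps_0$ small we have $k\theta+C\delta<\pi/2$. So, by~\eqref{angle}, the vector~\eqref{normal} points strictly to the required side of this tangent. The same holds for the tangents at all points within distance $C|g^0(x)|$, because over such distances $g^0$ changes by a factor $1+O(|t|^{1/3})$. The segment with this direction vector therefore cannot meet $Z_j^\pm(\tau)$ again, and~\eqref{order} follows.

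Finally, where the shift is cut off we have $o(g)=0$ and $|x-a|\ge c|t|^{1/3}$. There $\arg g^0$ and $\arg X_\tau'$ are $O(\delta)$, and the slopes are small. The same argument applies with a wide margin.

\textbf{Step 5: contraction.} Let $q$ bound the number of sheets in a window. By~\eqref{order} and transitivity, we can define $N(u)$ on $D(\tau_0-q/p)$ for $u\in\mathcal B$. For a target on a contour of index $\tau$, we evaluate each term~\eqref{L} on the contour of index $\tau-q/p$ or $\tau+q/p$ which leaves the target on the prescribed side. By Cauchy's theorem the result is holomorphic. The bounds~\eqref{layer} hold with constants independent of $t$, $k$ and $p$, since they use only the Lipschitz bound of the contours.

The operators $K_n$ and $\bd_sK_n$ have the form $f\mapsto\int_s^{s+\text{period}}k_n(\sigma-s)f(\sigma)\,d\sigma$. Each kernel $k_n$ is entire, and has $L^1$ norm $O(n^{-1/2})$ on the real period. This bound persists on our contours, since $X_\tau(\sigma)-\sigma$ is small in terms of $n$. Thus~\eqref{T} holds from $D(\tau_0)$ to $D(\tau_0-q/p)$.

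We choose $R_0$ in terms of $\bar u$. We then choose $n$ so that one step of~\eqref{iter} preserves the bound $\|u\|_{r+1}\le R_0$ and has Lipschitz constant at most $1/2$ in $C^r$ on $\mathcal B$.

We must also estimate the first step. We claim that
\begin{equation}\label{first}
\|u^\flat-[\hat\xi]_{J'}-T(u^\flat)\|_r\le C|t|^J .
\end{equation}
Fix $\rho$, and let $t$ range over the whole disc $|t|\le\rho^{1/2}$. We use horizontal contours of height up to $c\rho^{1/4}$ over a neighborhood of the cores, and up to a small constant in thin windows. By the inequality $|f'|\le C\sqrt f$ for nonnegative functions, at each point a gap of $u^\flat$ is either $O(\rho^{1/3})$ or has small argument. So these contours are ordered as in~\eqref{order}, with a fixed large $p$. The function in~\eqref{first} is therefore holomorphic and bounded in $(s,t)$ on the product of a strip and the disc. By Cauchy's theorem it agrees with the one defined above.

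For real $s$ and $0<t<\rho^{1/2}$, this function is $O(\rho^{J'/2})$. Indeed, $u^\flat+C\rho^{J'/2}\mathbf e$ is admissible and is within $O(\rho^{J'/2})$ of $P_{A'}U_A(\xi(t))$. We apply the two-constants theorem in $t$ and then in $s$. It gives the bound $O(\rho^{cJ'})$ on the product of half the size, with $c$ independent of $J'$. Where the contours are real, only the variable $t$ is needed. For $J'$ large, Cauchy's estimates give~\eqref{first}.

It follows that $u^{(i)}$ is defined and belongs to $\mathcal B$ for $i\le p/(2q)$. Moreover $\|u^{(i+1)}-u^{(i)}\|_r\le C2^{-i}|t|^J$. By the gain of one derivative in~\eqref{T}, the iterates are bounded and converge geometrically in every $C^l$.

We treat derivatives in the same way. For multi-indices $\nu\ne0$ in the variable $\zeta\in\Pi_nY_A$, put $h^{(0)}_\nu=0$ and
\[
h_\nu^{(i+1)}:=\bd_\zeta^\nu\big|_{\zeta=0}\Big[\zeta+T_A\Big(u^{(i)}+\sum_{\nu'\ne0}h^{(i)}_{\nu'}\zeta^{\nu'}/\nu'!\Big)\Big].
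\]
The right-hand side is expanded by the chain rule and~\eqref{parts}, so it involves only the contours of $u^{(i)}$. It equals $DT_A(u^{(i)})h^{(i)}_\nu$ plus terms of lower order in $\nu$. By~\eqref{T} and induction on $|\nu|$, the $h_\nu^{(i)}$ are also bounded and converge geometrically in every $C^l$. Likewise, the sequences started with $\rho$ and with $2\rho$ approach each other geometrically.

\textbf{Step 6: gluing.} Take any derivative of one of the functions in the statement. Express it by the chain rule, and replace $U_A$ and $\bd^\nu U_A$ by $u^{(i)}$ and $h_\nu^{(i)}$. Integrals are taken along the contours. Point values are taken at $[\hat x]_J+t^J\y_0$, with an extra variable $\y_0$, or at the relevant component of $\alpha$ if $\hat x$ is a node. Call the result $F^i_\rho(t,\y)$. It is defined when $\cos k\theta>|t|^{1/10}$ and $p_k(t)>2q(i+1)$, and
\[
|F_\rho^{i+1}-F_\rho^i|+|F^i_\rho-F^i_{2\rho}|\le Ce^{-ci}.
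\]

The function $F^i_\rho$ is holomorphic. Indeed, the contours vary continuously with $(t,\y)$, and the ordering~\eqref{order} is strict. For a fixed number of steps, Cauchy's theorem thus allows us to freeze the contours locally. For $k=0$ the construction is single valued in the whole annulus $\rho/4<|t|<4\rho$.

For $t>0$ and real $\y$ the central contour is the real axis. The iterates are then admissible, by~\eqref{factor} and the definition of $\mathcal B$, and they are the real iterates~\eqref{iter}. Each domain of definition is stable under decreasing $|\theta|$. By the identity theorem, $F^i_\rho$ does not depend on $k$ or $p$.

Let $\varphi_\rho(|t|)$ be a dyadic partition of unity. Let $\chi_*$ be smooth, equal to $0$ on $(-\infty,3/2]$ and to $1$ on $[2,\infty)$. Set
\[
\chi_i(t):=1-\prod_{k=0}^L\Big(1-\chi_*\Big(\frac{\cos k\theta}{|t|^{1/10}}\Big)\chi_*\Big(\frac{p_k(t)}{2q(i+2)}\Big)\Big),
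\]
where the $k$-th factor is $1$ if $k|\theta|\ge\pi/2$. Define
\[
F:=\sum_\rho\varphi_\rho\Big(F^0_\rho+\sum_{i\ge0}\chi_i\,(F_\rho^{i+1}-F_\rho^i)\Big).
\]
This function is bounded, and $|\nabla\chi_i|\le C|t|^{-2}$. In the part of the $k$-th sector where $\cos k\theta>2|t|^{1/10}$, we get $|\bar\bd_tF|\le C|t|^{-2}e^{-cp_k(t)}$. For $k=L$, $F$ is there the holomorphic limit of the $F_\rho^i$.

The bound with $k=0$ absorbs the factor $|t|^{-2}$. For $B$ large, it also implies~\eqref{class} where $\cos k\theta\le2|t|^{1/10}$. Thus $F$ satisfies~\eqref{class} with $L+1$ in place of $L$, and $F\in\cA_d$.

\textbf{Step 7: conclusion.} For $t>0$ and real $\y$, let $u(t,\y)$ be the limit of~\eqref{iter}, and put $\Xi:=\Pi_nu$. The entries of $\Xi$ belong to $\cA_d$, and $u=\Xi+T(u)$.

Let $\hat\y$ be the arc for which $(\xi,\alpha)=(\hat\xi,\hat\alpha)$ and the evaluation point is $\hat x$. Along a smooth realization of $\hat\y$, the function $P_{A'}U_A(\xi(t))$ is a fixed point of the real iteration up to $O(t^\infty)$. So it differs from $u$ by $O(t^\infty)$. Therefore $\hat\Xi(t,\hat\y)=\hat\xi$, and each Fourier coefficient of $T_A(u)-T(u)$ is a relation of $\hat\y$.

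Along a specialization these coefficients vanish for small $t$. They are analytic on a common interval, so they vanish on all of it. Hence $u=U_A(\Xi)$ there. The limits of the $h_\nu^{(i)}$ solve the linear equations which determine $\bd^\nu U_A(\Xi)$. Thus $F$ represents the chosen derivative, which is therefore tame.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alex}}
We approximate $u^i$, up to $O(\eps_i)$, by members of one admissible family of class $\cQ$. The collapsed layers are opened one scale at a time.

\textbf{Step 1: the scales.} After passing to a subsequence, each gap of an annulus satisfies either $\|g(u^i)\|_1=O(\eps_i)$ or $\|g(u^i)\|_1\gg\eps_i$. In the second case we call it \emph{open}. We may assume that each open gap is comparable to one of the scales
\[
\mu_i^1\gg\dots\gg\mu_i^\kappa\gg\mu_i^{\kappa+1}:=\eps_i .
\]
The gaps of the rectangles are given the scale $\mu^0=1$. We write $\mu^g$ for the scale of $g$. Let $A_j$ be the set of open gaps of scales $\mu^1,\dots,\mu^j$. Suppose that $g(u^i)/\mu_i^g\to g_\infty$ in $C^1$ for all $g\in A_j$. We claim the following.
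\begin{itemize}
\item[$(\star\star)$] If $g\in A_j$ and $g_\infty(a)=0$, then every other open gap $g'$ of the annulus has a scale at least that of $g$, and $g'_\infty(a)>0$.
\end{itemize}

Consider $\varphi_l=u^i_{l+2}-u^i_l\ge0$, the sum of two consecutive gaps. The two sheets have the same orientation. Subtracting their curvature equations gives
\[
(a_i\varphi_l')'=\pm(-1)^lb_i\varphi_l+O(\eps_i)\quad\text{in }L^2,
\]
where $a_i\to1$ and $b_i\to\bd_yw(\cdot,0)$ uniformly. Suppose that $\|\varphi_l\|_1\gg\eps_i$. Along a subsequence, the normalized functions then converge in $C^1$ to a nonzero solution $\varphi\ge0$ of $\varphi''=\pm(-1)^l\bd_yw\,\varphi$. Such a solution is strictly positive, and
\[
\pm(-1)^l\int\bd_yw=\int(\varphi'/\varphi)^2 .
\]
If this happened for both parities of $l$, then $\varphi$ would be constant and $\bd_yw\equiv0$. Proposition~\ref{prop:comp} excludes this.

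With two sheets, $(\star\star)$ is empty. With three sheets, it follows from the positivity of the limit of the normalized $\varphi_1$. With at least four sheets, an interior gap occurs in sums of both parities, so it is not open. An open extreme gap then has a strictly positive limit. This proves $(\star\star)$.

\textbf{Step 2: the families.} We construct, for $j=0,\dots,\kappa$, an order $n$, a map $\xi(\eta)$ of class $\cQ$ near the origin of some $\R^d$ with $\xi(0)=\xi_*$, and points $\eta_i\to0$. The family $V_j:=U_{A_j}\circ\xi$ will have the following properties along a subsequence.
\begin{enumerate}
\item[(a)] $\|u^i-V_j(\eta_i)\|_1\le C\mu_i^{j+1}$.
\item[(b)] There are nonnegative functions $\mu^0=1,\mu^1,\dots,\mu^j$ of class $\cQ$, each dividing the next, with $\mu^l(\eta_i)=\mu^l_i$. Every active gap has the form $g(V_j)=\mu^g(\eta)\,\tilde g(x,\eta)$. Here $\tilde g\ge0$ is smooth, and $\tilde g(\cdot,0)$ has only zeros of finite order.
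\end{enumerate}

These properties imply $\tilde g(\cdot,0)=g_\infty$. By $(\star\star)$ and continuity, $(\star)$ then holds along every smooth path $\eta(t)$ in a small neighborhood of $0$. So Proposition~\ref{prop:arc} applies. It shows that $\cL(V_j)$ and all the Fourier coefficients of $V_j$ and $N(V_j)$ are of class $\cQ$ in this neighborhood. So is $g(V_j(\eta))(x)$, for $x$ near a zero of $g_\infty$.

Assume that $V:=V_{j-1}$ has been constructed, and put $A=A_j$. For $j=0$ we take $V\equiv u_*$ and $\mu=1$. For $j\geq1$ we adjoin to $\eta$ a coordinate with values $(\mu_i^j)^{1/2}$, and we let $\mu=\mu^j$ be its square. Whenever we apply Lemma~\ref{lem:res}, we pull all functions back and keep their names.

By~\eqref{lip}, $R_A(P_Au^i)=O(\mu_i^{j+1})$ in $C^1$. Lemma~\ref{lem:proj} gives admissible functions $U_A(\xi^i)$ within $C\mu_i^{j+1}$ of $u^i$. By (a) for $V$, we can write
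\[
\xi^i=\Pi_nV(\eta_i)+\mu(\eta_i)\zeta_i,\qquad\zeta_i\to\zeta_0 ,
\]
and we have $R_A(V(\eta_i))=O(\mu(\eta_i))$.

The Fourier coefficients of $R_A(V)$ are of class $\cQ$. Finitely many of them generate the ideal of all their Taylor series in $\R[[\eta]]$. By Lemma~\ref{lem:res}, we may assume that $\mu$ is a monomial times a unit, that it divides these generators, and that it is divisible by the preceding scales. Every Fourier coefficient is then formally divisible by $\mu$. By quasianalyticity on the coordinate hyperplanes, it vanishes on them to the corresponding orders. Hence $R_A(V)/\mu$ is smooth.

The difference $\mathsf d:=U_A(\Pi_nV+\mu\zeta)-V$ satisfies
\[
\Big(1-\int_0^1DT_A(V+\sigma\mathsf d)\,d\sigma\Big)\mathsf d=\mu\zeta-R_A(V).
\]
So $\mathsf d=\mu\,\mathsf v(\eta,\zeta)$, with $\mathsf v$ smooth and $\bd_\zeta\mathsf v(0,\zeta_0)=DU_A(\xi_*)$.

For every active gap, $\tilde g:=g(V+\mu\mathsf v)/\mu^g$ is now smooth in $(x,\eta,\zeta)$. At $(0,\zeta_0)$ it equals $g_\infty=\lim g(u^i)/\mu_i^g$, which is not identically zero. For a newly opened gap, $g_\infty$ is a multiple of a Taylor coefficient of $\eta\mapsto g(U_A(\Pi_nV+\mu\zeta_0))$. It is thus analytic, by Lemma~\ref{lem:analytic}, and its zeros have finite order. Since $g_\infty$ does not depend on $n$, we may assume that $n$ was chosen large in terms of these zeros.

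It remains to restrict $\zeta$ so that the gaps are nonnegative. Let $a$ be a zero of $g_\infty$ of order $2b$, and consider the nonnegative function $\tilde g(\cdot,\eta_i,\zeta_i)$ near $a$. Subtract its minimum, attained at a point $\alpha_1$, and divide by $(x-\alpha_1)^2$. Repeating this $b$ times, we obtain
\begin{equation}\label{newton}
\tilde g(x)=\sum_{l=0}^{b-1}\beta_l^2\prod_{e\le l}(x-\alpha_e)^2+\tilde h(x)\prod_{e\le b}(x-\alpha_e)^2 ,
\end{equation}
where $\alpha_e\to a$ and $\beta_l\to0$ as $i\to\infty$.

Let $D_\alpha$ denote the first $2b$ Newton divided differences at $\alpha_1,\alpha_1,\dots,\alpha_b,\alpha_b$. Then~\eqref{newton} says that $D_\alpha\tilde g=c(\beta):=(\beta_0^2,0,\beta_1^2,0,\dots)$. Conversely, a function which is $C^{2b}$-close to $g_\infty$ and satisfies this equation is nonnegative in a fixed neighborhood of $a$. Indeed, its divided difference $\tilde h$ of order $2b$ is positive there.

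We adjoin $\alpha-a$ and $\beta$ to $\eta$, for all zeros of all active gaps. The equations become
\begin{equation}\label{constraint}
D_\alpha g(\mathsf v(\eta,\zeta))=\frac{\mu^gc(\beta)-D_\alpha g(V)}{\mu}.
\end{equation}
The numerators are of class $\cQ$, by Lemma~\ref{lem:closure}. The quotients are bounded along the sequence, because~\eqref{constraint} holds there. By Lemma~\ref{lem:res} we may assume that they are of class $\cQ$, and that $\mu$ is still a monomial times a unit.

Trigonometric polynomials in $Y_A$ realize arbitrary finite jets of the active gaps. By~\eqref{DU}, the left-hand sides of~\eqref{constraint} therefore form a submersion in $\zeta$ at $(0,\zeta_0)$. We solve for some components of $\zeta$, and adjoin the remaining components of $\zeta-\zeta_0$ to $\eta$. This gives a smooth map $\xi=\Pi_nV+\mu\zeta$ with $\xi(\eta_i)=\xi^i$, which satisfies (a) and (b).

We still have to check that $\xi$ is of class $\cQ$. Take an arc in $\eta$ and realize it by a smooth path. By (b) and $(\star\star)$, Proposition~\ref{prop:arc} applies to its image under $\xi$. By composition and division, the left-hand sides of~\eqref{constraint} are regular along the corresponding arc in $(\eta,\zeta)$. By the statement on inverses in Lemma~\ref{lem:closure}, $\zeta$ is regular along the given arc. This completes the induction.

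\textbf{Step 3: the inequality along the sequence.} The function $f:=\cL(V_\kappa)-\cL(u_*)$ is of class $\cQ$. By Lemma~\ref{lem:res} we may assume that it is zero or a monomial times a unit. Differentiating with respect to the smallest variable which occurs in the monomial, we find $|f|^{1-\vartheta}\le C|\nabla f|$ near $0$, for some $\vartheta\in(0,1/2)$.

Since $|F_i|=m$, we have $D\cL(u^i)=O(\eps_i)$ in $(C^1)^*$. By (a) and~\eqref{lip}, the same bound holds on the segment from $u^i$ to $V_\kappa(\eta_i)$. Hence
\[
|\nabla f(\eta_i)|\le C\eps_i,\qquad|\cL(u^i)-\cL(V_\kappa(\eta_i))|\le C\eps_i^2 .
\]
We have thus proved that every sequence in $\mathcal F$ with $\eps(F_i)\to0$ has a subsequence for which
\begin{equation}\label{seq}
\big|\cJ(F_i)-\lim_l\cJ(F_l)\big|^{1-\vartheta}\le C\eps(F_i),
\end{equation}
with $C$ and $\vartheta$ depending on the sequence.

\textbf{Step 4: uniformity.} Let $\Sigma$ consist of $0$ and of all limits of $\cJ(F_i)$ along such sequences. It is bounded. Suppose that points $e_i\in\Sigma\setminus\{0,e\}$ converge to some $e$. We can choose $F_i$ with $|\cJ(F_i)-e_i|\le|e_i-e|/2$ and $\eps(F_i)\le|e_i-e|^2$, which contradicts~\eqref{seq}. So $\Sigma$ is finite.

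If the theorem were false, there would be $F_i\in\mathcal F$ with $\dist(\cJ(F_i),\Sigma)^{1-1/i}>i\,\eps(F_i)$. Then $\eps(F_i)\to0$, and we contradict~\eqref{seq} again.\qed

\section{Convergence to Equilibrium}

\subsection{The dissipation controls the curvature}
The next estimate uses Sch\"atzle's density bound~\cite{Sch}, as in~\cite{JMPS}.

\begin{lemma}\label{lem:trace}
Let $F\in\mathcal F$, and let $\phi\in C^1(\T^2)$ have zero mean. Suppose that $H_F+4\gamma v_F+\phi$ is constant on $\bd F$ and that $\|\nabla\phi\|_{L^2}\le1$. Then $\eps(F)\le C\|\nabla\phi\|_{L^2}$, with $C=C(\gamma,m,M)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the constant, and put $f:=\lambda-4\gamma v_F-\phi$. For every vector field $X$,
\[
\int_{\bd F}\dv_\tau X=\int_F\dv(fX).
\]
The field~\eqref{field} gives $|\lambda|\le C$, so $\|f\|_{H^1}\le C$.

Next, center the coordinates at any point and take $X=\chi(z)\,z/\max\{|z|,R\}$, where $\chi$ is a fixed cutoff and $R$ is small. Then $\dv_\tau X=1/R$ in $B_R$, and $\dv_\tau X\ge-C$ elsewhere. Moreover $X$ is bounded, and $\dv X$ is bounded in $L^{3/2}$. Hence $\mathcal H^1(\bd F\cap B_R)\le CR$.

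For a measure with this growth, the Meyers--Ziemer inequality~\cite{MZ} states that $\int_{\bd F}|\psi|\le C\|\psi\|_{W^{1,1}}$. Taking $\psi=\phi^2$ and using Poincar\'e's inequality, we get $\eps(F)\le\|\phi\|_{L^2(\bd F)}\le C\|\nabla\phi\|_{L^2}$.
\end{proof}

\subsection{Proof of the Main Result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: decay of the energy.} The nonlocal term is nonnegative, so $E^h_k\in\mathcal F$ for $k\ge1$. By~\eqref{EL}, Lemma~\ref{lem:trace} and Theorem~\ref{thm:alex},
\[
\dist(\cJ(E^h_k),\Sigma)^{2-2\vartheta}\le C\|\nabla\phi_k\|_{L^2}^2 .
\]
When $\|\nabla\phi_k\|_{L^2}>1$, this holds simply because the left-hand side is bounded.

By Helly's theorem, we may assume that $\cJ(E^h_{\lfloor t/h\rfloor})$ converges for every $t$ to a nonincreasing function $e(t)$. Summing~\eqref{diss} and passing to the limit, we obtain for $s<t$
\[
e(s)-e(t)\ge c\int_s^t\dist(e(\sigma),\Sigma)^{2-2\vartheta}\,d\sigma .
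\]
It follows that $e_\infty:=\lim_{t\to\infty}e(t)$ belongs to $\Sigma$. Since $\Sigma$ is finite, $\dist(e(t),\Sigma)=e(t)-e_\infty$ for large $t$. Integrating the differential inequality gives
\[
e(t)-e_\infty\le Ct^{-1/(1-2\vartheta)}.
\]

\textbf{Step 2: convergence of the sets.} For $1\le s\le t\le2s$, the second estimate in~\eqref{diss} yields
\[
\|\chi_{E_t}-\chi_{E_s}\|_{H^{-1}}\le\big(2s\,(e(s)-e_\infty)\big)^{1/2}\le Cs^{-\vartheta/(1-2\vartheta)}.
\]
Summing over dyadic intervals, we see that $\chi_{E_t}$ converges in $H^{-1}$ at this rate. The perimeters are bounded, so the limit is the characteristic function of a set $E_\infty$. The interpolation inequality $\|f\|_{L^1}^2\le C\|f\|_{BV}\|f\|_{H^{-1}}$, valid for $f$ with zero mean, gives the stated estimate with $\beta=\vartheta/(2-4\vartheta)$.

\textbf{Step 3: the limit.} For each integer $i$, take $h$ so small that the discrete sets and energies at times $i$ and $i+1$ are within $1/i$ of their limits. By~\eqref{diss}, some step $F_i=E_k^h$ between these times satisfies
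\[
\|\nabla\phi_k\|_{L^2}^2\le C\big(e(i)-e_\infty+1/i\big).
\]
The second estimate in~\eqref{diss} shows that $F_i\to E_\infty$. Lemma~\ref{lem:trace} gives $\eps(F_i)\to0$. By Proposition~\ref{prop:comp}, $E_\infty$ is a generalized critical set.
\end{proof}

\begin{remark}
The same proof applies to every classical solution of~\eqref{flow} which exists for all times. One replaces~\eqref{diss} by the identity $\frac{d}{dt}\cJ(E_t)=-\|\nabla w_t\|_{L^2}^2$. No uniform bound on the curvature, or on the distance between interfaces, is required.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AFJM} E. Acerbi, N. Fusco, V. Julin, M. Morini, \emph{Nonlinear stability results for the modified Mullins--Sekerka and the surface diffusion flow}, J. Differential Geom. 113 (2019).
\bibitem{AFM} E. Acerbi, N. Fusco, M. Morini, \emph{Minimality via second variation for a nonlocal isoperimetric problem}, Comm. Math. Phys. 322 (2013).
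\bibitem{Ang} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
\bibitem{Art} M. Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968).
\bibitem{ADK} V. Arya, D. De Gennaro, A. Kubin, \emph{The asymptotic of the Mullins--Sekerka and the area-preserving curvature flow in the planar flat torus}, arXiv:2503.05399.
\bibitem{BM} E. Bierstone, P. D. Milman, \emph{Resolution of singularities in Denjoy--Carleman classes}, Selecta Math. 10 (2004); arXiv:math/0108204.
\bibitem{DK} D. De Gennaro, A. Kubin, \emph{Dynamical stability for the periodic modified Mullins--Sekerka flow}, arXiv:2609.37201.
\bibitem{vdDS} L. van den Dries, P. Speissegger, \emph{The field of reals with multisummable series and the exponential function}, Proc. London Math. Soc. 81 (2000).
\bibitem{Dyn} E. M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. 60 (1993).
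\bibitem{FJM} N. Fusco, V. Julin, M. Morini, \emph{Consistency and asymptotic regularity for the Mullins--Sekerka flat flow in 3D}, arXiv:2612.22780.
\bibitem{Ily} Yu. S. Il'yashenko, \emph{Finiteness theorems for limit cycles}, Amer. Math. Soc., 1991.
\bibitem{JMOS} V. Julin, M. Morini, F. Oronzio, E. Spadaro, \emph{A sharp quantitative Alexandrov inequality and applications to volume preserving geometric flows in 3D}, arXiv:2406.17691.
\bibitem{JMPS} V. Julin, M. Morini, M. Ponsiglione, E. Spadaro, \emph{The asymptotics of the area-preserving mean curvature and the Mullins--Sekerka flow in two dimensions}, Math. Ann. 387 (2023).
\bibitem{LS} S. Luckhaus, T. Sturzenhecker, \emph{Implicit time discretization for the mean curvature flow equation}, Calc. Var. Partial Differential Equations 3 (1995).
\bibitem{MR} B. Malgrange, J.-P. Ramis, \emph{Fonctions multisommables}, Ann. Inst. Fourier 42 (1992).
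\bibitem{MZ} N. G. Meyers, W. P. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. 99 (1977).
\bibitem{NO} Y. Nishiura, I. Ohnishi, \emph{Some mathematical aspects of the micro-phase separation in diblock copolymers}, Phys. D 84 (1995).
\bibitem{OK} T. Ohta, K. Kawasaki, \emph{Equilibrium morphology of block copolymer melts}, Macromolecules 19 (1986).
\bibitem{Reg} D. Reggiani, \emph{Global minimality of lamellae for isotropic Ohta--Kawasaki and Yukawa energies}, arXiv:2610.08485.
\bibitem{RW} X. Ren, J. Wei, \emph{Wriggled lamellar solutions and their stability in the diblock copolymer problem}, SIAM J. Math. Anal. 37 (2005).
\bibitem{Sch} R. Sch\"atzle, \emph{Hypersurfaces with mean curvature given by an ambient Sobolev function}, J. Differential Geom. 58 (2001).
\bibitem{See} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. 15 (1964).
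\bibitem{Sim} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983).
\bibitem{Wil} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996).
\end{thebibliography}
\end{document}
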